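\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\rp}{\mathbb{RP}^1}
\newcommand{\pslc}{\mathrm{PSL}_2\mathbb{C}}
\newcommand{\pslr}{\mathrm{PSL}_2\mathbb{R}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\Bub}{\mathrm{Bub}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}
\title[GENERIC BUBBLING IN QUASI-FUCHSIAN HOLONOMY]{A SHORT PROOF OF GENERIC BUBBLING\\ IN QUASI-FUCHSIAN HOLONOMY}
\author{Claude}
\date{Autonomous unpublished manuscript}
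\keywords{Branched projective structures, quasi-Fuchsian holonomy, bubbling, real branch points.}
\subjclass[2020]{57M50, 20H10, 14H15}

\begin{abstract}
We give a short proof of Ruffoni's theorem that a generic complex projective structure with quasi-Fuchsian holonomy and two branch points is a bubbling of an unbranched one. We push both branch points to the limit set, where a bubble can be assembled from hyperbolic half-planes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A complex projective structure on a closed surface $S$ of genus at least $2$ is an atlas with values in $\cp$ whose changes of coordinates are M\"obius transformations. Its holonomy does not determine it, and one would like to relate all the structures that share a holonomy by cut-and-paste operations. For quasi-Fuchsian holonomy this was done by Goldman \cite{GO}: they are all graftings of the uniformizing structure.

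Once branch points are allowed, as in \cite{MA}, there is a second operation, bubbling, which slits the surface along an arc and inserts a slit copy of $\cp$. Gallo-Kapovich-Marden raised the following in \cite[Problem 12.1.2]{GKM}.

\medskip
\noindent\textbf{Question}: \emph{Are grafting, bubbling and their inverses enough to join any two branched projective structures with equal holonomy?}
\medskip

In quasi-Fuchsian holonomy Calsamiglia-Deroin-Francaviglia \cite{CDF} showed that they are, provided branch points may also be moved. Ruffoni \cite{RU} then proved that for two branch points the movements are generically unnecessary. Call a point \emph{real} if it develops into the limit set, and call a structure with two simple branch points \emph{simply developed} if their developed images lie in different orbits of the holonomy.

\begin{theorem}[{\cite[Theorems 1.1 and 5.10]{RU}}]\label{t_intro}
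Let $\rho:\pi_1(S)\to\pslc$ be quasi-Fuchsian. A simply developed structure with holonomy $\rho$ and at most one real branch point is a bubbling of an unbranched structure with holonomy $\rho$. Such bubblings form a connected, open and dense subset of full measure in the moduli space of structures with holonomy $\rho$ and two branch points.
\end{theorem}

Our purpose is to give a short proof of this theorem. The proof in \cite{RU} classifies the pieces into which the real points cut the surface. It obtains bubbles from the debubbling theorem \cite[Theorem 7.1]{CDF} and from \cite[\S 9]{CDF}, and transports them by controlling how a bubble meets the arcs along which branch points move. It also uses the main theorem of \cite{CDF}, that the moduli space is connected.

We need none of these steps. We look for bubbles in a locus which the theorem leaves out, where \emph{both} branch points are real. There the pieces carry no branch points, one of them is a disk with at most four corners, and a bubble can be written down explicitly. The other structures inherit it, because having a bubble is an open condition which is invariant under equivariant isotopies of $\cp$. Apart from standard surface topology and hyperbolic geometry, the first assertion of Theorem \ref{t_intro} uses only the local coordinates on the moduli space. Connectedness uses two more known facts about grafting, stated in Theorem \ref{t_graft}.

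Several ingredients are borrowed. The decomposition of the surface comes from \cite{GO,CDF}, and Lemma \ref{l_disk} is a case of their index formula, which we prove directly. Movements of branch points are due to Tan \cite{TA} and to \cite{CDF}, and the latter paper already moves them across the real points and finds bubbles nearby. The openness of the set of bubblings, and the plan of spreading one bubble over a region of the moduli space, are in \cite{RU}. Postcomposing a developing map with a homeomorphism is the usual way to deform branched coverings, and to reduce quasi-Fuchsian holonomy to Fuchsian holonomy.

The paper is organised as follows. Section \ref{s_bps} contains definitions and the results we quote. Section \ref{s_real} constructs bubbles when both branch points are real, Section \ref{s_land} shows how to make a branch point real, and Section \ref{s_main} combines the two.

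\section{Branched structures and their surgeries}\label{s_bps}
We fix a closed, connected, oriented surface $S$ of genus at least $2$, and write $\HH^\pm$ for the two components of $\cp\setminus\rp$, the upper one being $\HH^+$.

\begin{definition}
A representation $\rho:\pi_1(S)\to\pslr$ is \textbf{Fuchsian} if there is a $\rho$-equivariant orientation preserving diffeomorphism $\widetilde S\to\HH^+$. A representation in $\pslc$ is \textbf{quasi-Fuchsian} if a quasi-conformal homeomorphism of $\cp$ conjugates it to a Fuchsian one.
\end{definition}

\begin{definition}
A \textbf{branched projective structure} with holonomy $\rho$ is given by a $\rho$-equivariant map $\dev:\widetilde S\to\cp$ which is locally an orientation preserving branched covering. Two such developing maps give the same structure if they differ by the lift of an isotopy of $S$. We denote by $\MM_{k,\rho}$ the space of structures with $k$ branch points counted with multiplicity, with the quotient of the compact-open topology. The subspace $\MM_{(1,1),\rho}\subset\MM_{2,\rho}$ consists of the structures with two simple branch points, which we always call $p$ and $q$.
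\end{definition}

Each structure makes $S$ a Riemann surface on which $\dev$ is holomorphic. Following \cite{RU}, two points of $S$ are \textbf{avatars} of each other if their developed images lie in the same $\rho$-orbit. We use the following description of the moduli space.

\begin{theorem}[{\cite[Theorem A.2 and the atlas in the Appendix]{CDF}}]\label{t_coord}
For quasi-Fuchsian $\rho$, the space $\MM_{2,\rho}$ is a complex surface and the complement of $\MM_{(1,1),\rho}$ is a complex curve. The developed images $(a,b)$ of chosen lifts of $p$ and $q$ are local holomorphic coordinates on $\MM_{(1,1),\rho}$.
\end{theorem}

\subsection{Bubbling}
Let $\sigma_0\in\MM_{0,\rho}$, and let $\beta\subset S$ be a simple arc which develops injectively onto an arc $\widehat\beta$. Cutting $S$ along $\beta$ and $\cp$ along $\widehat\beta$, and gluing them by $\dev$, gives a structure $\Bub(\sigma_0,\beta)\in\MM_{(1,1),\rho}$. We call any such structure a \textbf{bubbling}.

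\begin{definition}
A \textbf{bubble} is an embedded closed disk $B\subset S$ bounded by two arcs from $p$ to $q$, such that a determination of $\dev$ on $B$ maps both arcs homeomorphically onto the same arc $\widehat\beta$, and maps the interior of $B$ homeomorphically onto $\cp\setminus\widehat\beta$.
\end{definition}

A structure in $\MM_{(1,1),\rho}$ is a bubbling exactly when it contains a bubble: to recover $\sigma_0$, remove the interior of $B$ and glue the two arcs together.

\begin{lemma}\label{l_open}
The set of bubblings is open. The bubblings of a fixed $\sigma_0\in\MM_{0,\rho}$ form a connected set.
\end{lemma}
\begin{proof}
The arc $\beta$ lies in the interior of an embedded, injectively developed disk $V$ of $\sigma_0$, which we regard also as a subset of $\cp$. Let $\phi$ be a homeomorphism of $\cp$ supported in the interior of $V$. Then $\Bub(\sigma_0,\phi(\beta))$ is obtained from $\Bub(\sigma_0,\beta)$ by postcomposing $\dev$ with $\phi$ on the disk formed by $V$ and the bubble, and extending equivariantly. Hence it depends continuously on $\phi$.

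Moving the two endpoints of $\beta$ independently sweeps out a coordinate neighbourhood, which proves openness. Any two arcs in the interior of $V$ are related by an isotopy supported there, so their bubblings are joined by a path of bubblings of $\sigma_0$. The second claim follows, since the interiors of such disks cover the connected surface $S$.
\end{proof}

\begin{rmk}\label{r_qf}
If a homeomorphism $\psi$ conjugates $\rho$ to a Fuchsian $\rho_0$, then $\dev\mapsto\psi\circ\dev$ is a homeomorphism $\MM_{2,\rho}\to\MM_{2,\rho_0}$. It preserves bubbles, avatars and real points. So only the assertion about measure in Theorem \ref{t_intro} does not reduce at once to the Fuchsian case.
\end{rmk}

Recall that \textbf{grafting} along a simple closed curve $\gamma$, with loxodromic holonomy and an injectively developed lift $\widetilde\gamma$, inserts the annulus $(\cp\setminus\overline{\dev(\widetilde\gamma)})/\rho(\gamma)$ along $\gamma$. The next two facts will be used only for connectedness.

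\begin{theorem}\label{t_graft}
Let $\rho$ be Fuchsian.
\begin{enumerate}
\item Every structure in $\MM_{0,\rho}$ is obtained from $\HH^+/\rho(\pi_1(S))$ by finitely many graftings \cite[Theorem C]{GO}.
\item If $\sigma_1$ is a grafting of $\sigma_0\in\MM_{0,\rho}$ along a simple closed curve, then some bubbling of $\sigma_0$ is also a bubbling of $\sigma_1$ \cite[Theorem 5.1]{CDF}.
\end{enumerate}
\end{theorem}

\subsection{Movements of branch points}
An \textbf{embedded twin pair} at $q$ is a pair of simple arcs issuing from $q$, otherwise disjoint and free of branch points, which develop injectively onto the same arc $\widehat\mu$ when lifted from the same lift of $q$. To \textbf{move} $q$ along it, cut $S$ along both arcs and glue the left side of each to the right side of the other. The old branch point splits into two unbranched points. The far endpoints merge into a simple branch point, which we still call $q$. Doing this along initial subarcs gives a path in $\MM_{(1,1),\rho}$ on which the coordinate $a$ is constant and $b$ runs through $\widehat\mu$.

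\section{Geometric decomposition with real branch points}\label{s_real}
In this section and the next, $\rho$ is Fuchsian, $\Gamma$ is its image, and $X^\pm=\HH^\pm/\Gamma$.

The real points of a structure in $\MM_{(1,1),\rho}$ form its \textbf{real curve}. This is a compact graph, possibly with circle components, oriented by the orientation of $\rp$. Its vertices are the real branch points. The components of its complement are called \textbf{positive} or \textbf{negative} according as they develop into $\HH^+$ or $\HH^-$. Around a vertex there are four half-edges, alternately incoming and outgoing, and four sectors, alternately positive and negative.

A component $C$ inherits a hyperbolic metric, with cone points at the branch points it contains. This metric is complete, because $S$ is compact and paths tending to the real curve have infinite length. Hence $\dev$ induces a branched covering
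\[
f:C\to X^\pm ,
\]
possibly of infinite degree.

Cutting $S$ along the real curve completes $C$ to a compact bordered surface $\overline C$. Each sector of $C$ at a vertex gives a point of $\partial\overline C$, called a \textbf{corner}. A \textbf{half-plane} in $\overline C$ is a subset which develops homeomorphically onto a hyperbolic half-plane together with its ideal side. Every point of $\partial\overline C$, corners included, has a basis of neighbourhoods which are half-planes.

\subsection{The negative disk}
For the rest of this section $\tau$ is a structure in which both $p$ and $q$ are real, so that no component contains a branch point.

\begin{lemma}\label{l_half}
For each component $C$ of $\tau$, the universal cover of $\overline C$ develops injectively into $\overline{\HH^\pm}$, with its interior going onto $\HH^\pm$. Every simple closed-ended arc $e\subset\partial\overline C$ develops injectively and is the ideal side of a half-plane $H(e)\subset\overline C$. Disjoint arcs give disjoint half-planes.
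\end{lemma}
\begin{proof}
By completeness the universal cover of $C$ develops homeomorphically onto $\HH^\pm$. The extension to the boundary is a local homeomorphism into $\overline{\HH^\pm}$ which is injective on the interior, so it is injective. The lifts of a family of disjoint arcs therefore develop to disjoint arcs of $\rp$. These span disjoint half-planes, which consequently embed disjointly in $\overline C$.
\end{proof}

\begin{lemma}\label{l_disk}
Some negative component of $\tau$ is a disk.
\end{lemma}
\begin{proof}
Take an equivariant orientation preserving diffeomorphism $u:\widetilde S\to\HH^+$, perturbed so that the equations $\dev=u$ and $\dev=\bar u$ have isolated solutions. Let $n^+$ and $n^-$ count their solutions in $S$, weighted by the local degrees of $\dev-u$ and $\dev-\bar u$. The expressions
\[
v=\frac{(\dev-u)(\dev-\bar u)}{u-\bar u}\,\partial_z,
\qquad
w=\mathrm{Im}(u)\,\frac{\dev-u}{\dev-\bar u}\,\partial_z
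\]
are equivariant. They define over $S$ a section of $\dev^*T\cp$ and a section with poles of $u^*T\HH^+$. The first bundle has degree $\chi(S)+2$, since $\dev$ has two simple branch points, and the second has degree $\chi(S)$. Thus
\[
n^++n^-=\chi(S)+2,\qquad n^+-n^-=\chi(S),
\]
and $n^-=1$. On a negative component $C$ the section $v$ is a vector field, and it is transverse to $\partial\overline C$, being purely imaginary and non-zero when $\dev$ is real. By the Poincar\'e-Hopf theorem the Euler characteristics of the negative components add up to $n^-=1$, so one of them is positive.
\end{proof}

\subsection{Full turns}\label{s_turn}
Let $\Delta$ be a negative disk of $\tau$. By Lemma \ref{l_half} we can identify $\overline\Delta$ with $\overline{\HH^-}$ through $\dev$. It has at most two corners at each branch point. Suppose that it has at least one at $p$. We define a path $A$ in the real curve, a \textbf{full turn} at $p$, whose developed image goes exactly once around $\rp$.

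\smallskip
(i) If $\Delta$ has one corner $a$ at $p$, then $A$ is $\partial\overline\Delta$, traversed from $a$ to $a$.

\smallskip
(ii) If $\Delta$ has two corners at $p$, they are distinct points $a$ and $ha$, with $h\in\Gamma$ hyperbolic. Changing coordinates and exchanging the corners if necessary, we may assume $h(z)=\lambda z$ with $\lambda>1$. Let $J$ be the component of $\rp\setminus\{0,\infty\}$ which does not contain $a$. Choose $\zeta\in J$ such that neither $\zeta$ nor $h\zeta$ is a corner, and let $\delta$ be the geodesic of $\HH^-$ from $a$ to $\zeta$.

The semicircles $\delta$ and $h\delta$ are nested, so on $S$ they form an embedded twin pair at $p$. They cut $\overline\Delta$ into an inner half-plane $\Delta_1$, a strip, and an outer half-plane $\Delta_2$ (Figure \ref{f_turn}). The ideal sides of $\Delta_1$ and $\Delta_2$ meet at $p$, and $A$ is their concatenation, with endpoints $\zeta$ and $h\zeta$. When $\dev$ is continued from $\Delta_1$ through $p$, it sends $\Delta_2$ to $h^{-1}\Delta_2$. So $\Delta_1$ and $\Delta_2$ develop onto the two sides of $\delta$, and $A$ goes once around $\rp$.

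\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!20] (-3.3,0) rectangle (2.5,-2.6);
\fill[white] (-2.4,0) arc (180:360:2) -- cycle;
\fill[gray!20] (-1.2,0) arc (180:360:1) -- cycle;
\draw (-3.3,0)--(2.5,0);
\draw[red,very thick] (-3.3,0)--(-2.4,0) (-1.2,0)--(0.8,0) (1.6,0)--(2.5,0);
\draw[blue,thick] (-1.2,0) arc (180:360:1);
\draw[blue,thick] (-2.4,0) arc (180:360:2);
\node[above] at (-2.4,0) {$h\zeta$};
\node[above] at (-1.2,0) {$\zeta$};
\node[above] at (0.8,0) {$a$};
\node[above] at (1.6,0) {$ha$};
\fill (0.8,0) circle (2pt);
\fill (1.6,0) circle (2pt);
\node at (-0.2,-0.5) {$\Delta_1$};
\node at (1.8,-2) {$\Delta_2$};
\node at (-0.2,-1.25) {$\delta$};
\node at (-0.4,-2.28) {$h\delta$};
\begin{scope}[xshift=4cm,yshift=-1.1cm]
\filldraw[fill=gray!20,draw=blue,thick] (0,0) arc (180:360:1) arc (180:360:1.25) arc (0:180:0.75) arc (0:180:1.5);
\draw[red,very thick] (0,0)--(4.5,0);
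\fill (2,0) circle (2pt);
\fill (3,0) circle (2pt);
\node[left] at (0,0) {$\zeta$};
\node[right] at (4.5,0) {$h\zeta$};
\node[above] at (2,0) {$p$};
\node[below] at (3,0) {$q$};
\node at (1,-0.5) {$\Delta_1$};
\node at (3.4,-0.75) {$\Delta_2$};
\node at (1.4,0.85) {$H(e_1)$};
\node at (3.75,0.3) {\small $H(e_2)$};
\end{scope}
\end{tikzpicture}
\caption{Case (ii): the full turn $A$, in red, in $\overline\Delta$ and in the bubble.}\label{f_turn}
\end{figure}

\begin{proposition}\label{p_turn}
A full turn at $p$ contains at least one corner of $\Delta$ at $q$. If it contains exactly one, then $\tau$ is a bubbling.
\end{proposition}
\begin{proof}
We look at $A$ from the positive side. In case (i) its two ends bound one negative sector at $p$, so they lie on different positive sectors. In case (ii) its endpoints are distinct unbranched points. Moreover it passes through $p$ along one incoming and one outgoing half-edge, which are therefore adjacent. They lie on different negative sectors, so the sector between them is positive.

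If $A$ contained no corner at $q$, it would therefore be a simple arc, with distinct endpoints, in the boundary of a positive component. This contradicts Lemma \ref{l_half}, since its endpoints have the same developed image.

Suppose that $A$ contains exactly one corner at $q$, and let $b$ be its image when $\dev$ is continued along $A$. Then $b\neq a$. Cut $A$ at this corner into $e_1$ and $e_2$. At $q$ these bound one negative sector, so they lie on different positive sectors. Hence they are disjoint arcs in the boundaries of positive components, and Lemma \ref{l_half} provides $H(e_1)$ and $H(e_2)$. Set
\[
B=\overline\Delta\cup H(e_1)\cup H(e_2)\ \text{ in case (i)},\qquad
B=\Delta_1\cup\Delta_2\cup H(e_1)\cup H(e_2)\ \text{ in case (ii)}.
\]
The pieces of $B$ are disjoint off the real curve and meet it only in $A$, which is an embedded loop in case (i) and an embedded arc in case (ii). So $B$ is an embedded closed disk, bounded by two arcs from $p$ to $q$.

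In case (i), $H(e_1)$ and $H(e_2)$ develop onto the two sides of the geodesic of $\HH^+$ from $a$ to $b$; call this geodesic $\widehat\beta$. In case (ii), they develop onto the two sides of the geodesic $\delta'$ of $\HH^+$ from $\zeta$ to $b$; put $\widehat\beta=\delta\cup\delta'$. In both cases each boundary arc of $B$ develops onto $\widehat\beta$, and the interior develops homeomorphically onto $\cp\setminus\widehat\beta$. So $B$ is a bubble.
\end{proof}

The roles of $p$ and $q$ can of course be exchanged.

\begin{corollary}\label{c_three}
If a negative disk of $\tau$ has at most three corners, then $\tau$ is a bubbling.
\end{corollary}
\begin{proof}
If $\Delta$ had no corner, its boundary would be a boundary circle of a positive component $C$. By Lemma \ref{l_half} the universal cover of $\overline C$ would be all of $\overline{\HH^+}$, so $C$ would be a disk and $S$ a sphere. Thus $\Delta$ has a corner, and by Proposition \ref{p_turn} it has corners at both branch points. At one of them, say $q$, it has only one. A full turn at $p$ then contains exactly one corner at $q$.
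\end{proof}

\section{Landing a branch point on the real curve}\label{s_land}

\subsection{Equivariant isotopies}
As long as a branch point stays off the real curve, its movements are induced by homeomorphisms of $\cp$, and so they cannot destroy a bubble.

\begin{lemma}\label{l_iso}
Let $\sigma_t$, $t\in[0,1]$, be a path in $\MM_{(1,1),\rho}$ along which the developed image of $p$ is constant, while $q$ is never real and never an avatar of $p$. Then $\sigma_0$ is a bubbling if and only if $\sigma_1$ is.
\end{lemma}
\begin{proof}
Let $(a,b_t)$ be the coordinates along the path, with $b_t\in\HH^+$, say. Drag the projection of $b_0$ along that of $b_t$ by an isotopy of $X^+$, which fixes the projection of $a$ if $a\in\HH^+$. The lifted isotopy of $\HH^+$ moves points by a uniformly bounded distance. It therefore extends by the identity to an isotopy $\phi_t$ of $\cp$, which commutes with $\Gamma$ and satisfies $\phi_t(a)=a$ and $\phi_t(b_0)=b_t$.

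If $\dev$ defines $\sigma_0$, the maps $\phi_t\circ\dev$ define a path in $\MM_{(1,1),\rho}$ with the same starting point and the same coordinates as $\sigma_t$. By Theorem \ref{t_coord} the two paths coincide. Finally, $\dev$ and $\phi_1\circ\dev$ have the same bubbles.
\end{proof}

\begin{definition}
Let $\sigma$ be simply developed, with $q$ not real. A \textbf{landing} of $q$ is the endpoint $\tau=\sigma_1$ of a path $\sigma_t$ in $\MM_{(1,1),\rho}$ starting at $\sigma$, such that the developed image of $p$ is constant, $q$ is neither real nor an avatar of $p$ for $t<1$, and $q$ is real for $t=1$.
\end{definition}

\begin{corollary}\label{c_land}
If some landing of $q$ is a bubbling, then so is $\sigma$.
\end{corollary}
\begin{proof}
By Lemma \ref{l_open}, $\sigma_t$ is a bubbling for some $t<1$. Now apply Lemma \ref{l_iso}.
\end{proof}

\subsection{Choosing where to land}
Suppose that an embedded twin pair at $q$ lies in the component $C$ of $q$, except for its endpoints, which are real. Moving along it merges these endpoints into a real branch point. The components of sign opposite to $C$ are not cut, and the two endpoints become their corners at $q$. We show that one of the endpoints can be essentially prescribed.

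\begin{proposition}\label{p_land}
Let $\sigma$ be simply developed, let $q$ lie in a component $C$, and let $I\subset\partial\overline C$ be an open arc without corners. Then $q$ has a landing which leaves unchanged the components of sign opposite to $C$, except that they acquire two corners at $q$. These two points belong to $\partial\overline C$, and at least one belongs to $I$.
\end{proposition}
\begin{proof}
Say $C$ is positive. Let $Z\subset X^+$ consist of the projections of the one or two positive branch points. Among three disjoint simple closed geodesics of $X^+$ there is one, $c$, which misses $Z$; orient it. Every half-plane of $\HH^+$ contains a lift of $c$. So a small half-plane of $\overline C$ along $I$ contains a complete geodesic $L\subset f^{-1}(c)$ with both endpoints in $I$.

\smallskip
\emph{Step 1: moving $q$ onto $L$.} We claim that every $x\in C\setminus f^{-1}(Z)$ is joined to $q$ by an arc whose projection to $X^+$ is simple and meets $Z$ only at $f(q)$. This holds for $x$ near $q$. Suppose it holds for $x_0$, and let $x_t$ be a path in the connected surface $C\setminus f^{-1}(Z)$. Drag $f(x_0)$ along $f(x_t)$ by an isotopy of $X^+$ which is the identity near $Z$. Its lift to $C$ carries the arc for $x_0$ to an arc for $x_1$, and the claim follows.

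Take $x\in L$. Since the projected arc is simple, its two lifts at $q$ form an embedded twin pair. Move $q$ along it up to the first time one of the two arcs meets $L$. This happens inside $C$, avoids the avatars of $p$, and does not cut $L$. We keep the names $C$ and $f$, and now $L$ passes through $q$.

\smallskip
\emph{Step 2: following $c$.} The component $K$ of $f^{-1}(c)$ through $q$ is a properly embedded oriented graph. Its only vertex is $q$, with two incoming and two outgoing half-edges, and it is not compact because it contains $L$. So $K$ is either two lines crossing at $q$, or a line with a loop attached at $q$. Pushing $K$ to its left or to its right resolves the vertex in the two possible oriented ways. Choose a side for which no closed curve results.

Let $\ell_1,\ell_2$ be the two rays which start from $q$ and run forward along $K$, following this resolution. If $K$ has a loop, one of them goes once around it and then follows the other. Each $\ell_i$ is eventually a geodesic leaving every compact subset of $C$, so it accumulates at some $\eta_i\in\partial\overline C$. It converges to $\eta_i$, because a geodesic passing close enough to $\eta_i$ can leave a given half-plane around $\eta_i$ in at most one direction. One of the $\eta_i$ is an endpoint of $L$, and so lies in $I$. Distinct lifts of $c$ to $\HH^+$ share no endpoint, so $\eta_1=\eta_2$ only if $K$ has a loop.

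\smallskip
\emph{Step 3: turning away from $c$.} Choose half-planes $V_i$ around $\eta_i$, equal if $\eta_1=\eta_2$ and disjoint otherwise. Take them so small that each meets $\ell_1\cup\ell_2$ in a single ray, orthogonal to its geodesic side. Let $\mu_1,\mu_2$ be the geodesic rays leaving $q$ at a small angle $\theta$ from $\ell_1,\ell_2$, on the chosen side. They have the same developed image, a ray whose distance from a lift of $c$ is strictly increasing. For small $\theta$, the ray $\mu_i$ follows $\ell_i$ until it enters $V_i$. It then stays in $V_i$ and ends at a point close to $\eta_i$ but different from it, which is therefore not a corner.

We check that $\mu_1,\mu_2$ form an embedded twin pair. Outside $V_1\cup V_2$ they project into a thin collar of $c$. There their common projection is simple, as its distance from $c$ increases, so they are simple and meet only at $q$. If $V_1\neq V_2$, each $V_i$ meets only $\mu_i$, in a single ray. If $V_1=V_2$, the two rays in it differ by a non-trivial translation along the lift of $c$, by the length of the loop. They are disjoint, again because the distance from that lift increases, and their endpoints are distinct.

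Excluding countably many $\theta$, the rays also avoid the avatars of $p$. Moving $q$ along them gives the required landing.
\end{proof}

\section{Bubbles on generic structures}\label{s_main}
We first treat the structures with exactly one real branch point. They are automatically simply developed.

\begin{proposition}\label{p_wall}
Let $\rho$ be Fuchsian. If $p$ is real in $\sigma\in\MM_{(1,1),\rho}$ and $q$ is not, then $\sigma$ is a bubbling.
\end{proposition}
\begin{proof}
By Corollary \ref{c_land} it suffices to find a landing of $q$ which is a bubbling. Let $C$ be the component of $q$, and let $\tau$ be any landing given by Proposition \ref{p_land}. By Lemma \ref{l_disk} it has a negative disk $\Delta$. By Corollary \ref{c_three} we may assume that $\Delta$ has four corners, two at each branch point.

\smallskip
\emph{Suppose that $C$ is negative.} Apply construction (ii) of Section \ref{s_turn} at $q$, and move $q$ along the twin pair $\delta,h\delta$. This glues $\Delta_1$ to $\Delta_2$ along their geodesic sides. In the resulting structure $\tau'$ they form a negative disk with a single corner at $q$, so $\tau'$ is a bubbling by Corollary \ref{c_three}.

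On the path from $\sigma$ through $\tau$ to $\tau'$, the point $q$ is negative except at $\tau$ and $\tau'$. Near $\tau$, the structures with the same coordinate $a$ and with $q$ negative form a half-disk in the coordinate $b$. So the path can be pushed off $\tau$, and $\tau'$ is a landing of $q$.

\smallskip
\emph{Suppose that $C$ is positive.} Then $\Delta$ is already a component of $\sigma$, with the same two corners at $p$. Apply construction (ii) at $p$, obtaining $h$, $J$ and a full turn $A$. In $\sigma$ the path $A$ meets no vertex but $p$, which it passes along a positive sector. So it borders a single positive component. By Proposition \ref{p_turn} it contains one of the points where $q$ lands, so this component is $C$. The arc $J$ meets $A$ and contains no vertex of $\sigma$, hence it also lies in $\partial\overline C$.

Now land $q$ again, starting from $\sigma$ and using Proposition \ref{p_land} with $I=J$. In this landing $\Delta$ has the same corners at $p$ and at most two corners at $q$, one of which lies in $J$. Choose a new $\zeta$ so that this corner lies strictly between $\zeta$ and $h\zeta$. The corresponding full turn misses it, and so contains at most one corner at $q$. By Proposition \ref{p_turn} it contains exactly one, and the landing is a bubbling.
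\end{proof}

We can now prove Theorem \ref{t_intro}, which we restate in the notation of Section \ref{s_bps}.

\begin{theorem}\label{t_main}
Let $\rho$ be quasi-Fuchsian. Every simply developed $\sigma\in\MM_{(1,1),\rho}$ with at most one real branch point is a bubbling. The set of bubblings is connected, open, dense and of full measure in $\MM_{2,\rho}$.
\end{theorem}
\begin{proof}
By Remark \ref{r_qf} we may take $\rho$ Fuchsian, except in the last paragraph. If one branch point of $\sigma$ is real, Proposition \ref{p_wall} applies. Suppose that neither is. The real curve is not empty: otherwise $f:S\to X^\pm$ would be a covering with branch points between closed surfaces of the same genus at least $2$, contrary to the Riemann-Hurwitz formula. So the component of $q$ has non-empty boundary, and Proposition \ref{p_land} gives a landing of $q$. This landing has exactly one real branch point, so it is a bubbling by Proposition \ref{p_wall}. By Corollary \ref{c_land}, so is $\sigma$.

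By Lemma \ref{l_open} the set of bubblings is open, and it is a union of connected sets, one for each $\sigma_0\in\MM_{0,\rho}$. By Theorem \ref{t_graft} each of these is linked to the one for $\HH^+/\Gamma$ by a finite chain in which consecutive sets meet. So the union is connected.

Finally let $\rho$ be quasi-Fuchsian, with limit set $\Lambda$. In each chart of Theorem \ref{t_coord}, the structures which are not bubblings lie in
\[
(\Lambda\times\Lambda)\ \cup\bigcup_{\gamma\in\pi_1(S)}\{b=\rho(\gamma)a\}.
\]
This is a null set, since the quasicircle $\Lambda$ has zero area. The complement of $\MM_{(1,1),\rho}$ is also null. Hence the bubblings have full measure, and in particular they are dense.
\end{proof}

\subsection{Joining structures by bubblings}
As in \cite{RU}, the theorem gives a generic answer to the question in the introduction.

\begin{corollary}
Let $\rho$ be quasi-Fuchsian. Consider the structures with holonomy $\rho$ which are unbranched, or simply developed with at most one real branch point. Any two of them are joined by finitely many bubblings and debubblings.
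\end{corollary}
\begin{proof}
We may take $\rho$ Fuchsian. By Theorem \ref{t_main} each of the two structures is unbranched after at most one debubbling. Theorem \ref{t_graft} then joins both to $\HH^+/\Gamma$.
\end{proof}

\end{document}
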